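\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Local flatness of the Lagrangian Hofer metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lagrangian Hofer metric is locally flat at every closed connected Lagrangian $L$ in a tame symplectic manifold. As a consequence, a Lagrangian path is locally length-minimizing if and only if it is locally quasi-autonomous. This extends a theorem of Milinkovi\'c for the zero section of a cotangent bundle, and needs no exactness, monotonicity, rationality or orientability assumption. More generally, we show that the spectral distance computed in a Weinstein neighborhood bounds the ambient Hofer distance from below, up to a uniform threshold. The proof uses the triangle product below the bubbling threshold to compare two almost complex structures on the same Lagrangian.
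\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $(M,\omega)$ be a tame symplectic manifold in the sense of \cite{Si}, for instance a closed manifold or one which is convex at infinity. All Lagrangians in this paper are closed and connected, and all Hamiltonians are compactly supported. The \emph{Hofer distance} between two Lagrangians is:
\[
\delta(K,K')=\inf\{\|H\| : \phi^1_H(K)=K'\},\qquad \|H\|=\int_0^1\osc H_t\,dt,
\]
where $\osc=\max-\min$, and $\delta=\infty$ if there is no such $H$. Chekanov \cite{Ch2} proved that $\delta$ is non-degenerate. We are concerned with the value of $\delta$ on nearby Lagrangians.

Identify a neighborhood of a Lagrangian $L$ with a neighborhood of the zero section in $T^*L$, and write $L_\alpha$ for the graph of a small closed one-form $\alpha$. The linear isotopy shows that $\delta(L_{df},L_{dg})\le\osc(f-g)$.

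\begin{question}\label{q}
Is $\delta$ locally flat at $L$? That is, does $\delta(L_{df},L_{dg})=\osc(f-g)$ hold whenever $df$ and $dg$ are small?
\end{question}

The corresponding question for Hamiltonian diffeomorphisms was answered by Bialy and Polterovich \cite{BP} in $\R^{2n}$. It was answered on all closed manifolds by McDuff \cite{McD}, following her work with Lalonde \cite{LM}. Local flatness is what guarantees that Hofer's metric has length-minimizing paths. The difficulty is that a competing isotopy can be short for Hofer's norm while being arbitrarily complicated, and it need not be homotopic to the linear one.

For Lagrangians, Milinkovi\'c \cite{Mi} gave a positive answer when $M=T^*L$, and deduced a description of the geodesics. In a general symplectic manifold, Iriyeh and Otofuji \cite{IO} characterized the critical points of the length functional; this does not decide whether short critical paths minimize length. Spectral invariants give lower bounds for $\delta$ when $L$ is weakly exact, or is monotone with non-vanishing quantum homology; see \cite{Le,LZ,KS}. More recently, Chass\'e \cite{Cha} observed that Milinkovi\'c's formula gives only an upper bound once $T^*L$ is replaced by $M$, and obtained a lower bound in terms of Riemannian data for exact or monotone $L$.

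To our knowledge Question \ref{q} has remained open in general. An arbitrary Lagrangian can be displaceable, its Floer homology need not be defined, and the areas of the disks it bounds can be dense in $\R$. The goal of this paper is to answer the question for every $L$.

\subsection{Main results}

Fix a Weinstein neighborhood $U$ of $L$, and a Riemannian metric on $L$ whose closed unit codisk bundle $V$ is contained in $U$.

\begin{theorem}\label{thm:flat}
There are $r,c_0>0$ such that the following holds for all closed one-forms $\alpha,\alpha'$ on $L$ of $C^0$-norm at most $r$.
\begin{enumerate}
\item If $\alpha'-\alpha=df$, then $\delta(L_\alpha,L_{\alpha'})=\osc f$.
\item If $\alpha'-\alpha$ is not exact, then $\delta(L_\alpha,L_{\alpha'})\ge c_0$.
\end{enumerate}
\end{theorem}

We deduce this from an inequality which is not restricted to graphs. Call a Lagrangian in $T^*L$ \emph{$\alpha$-exact} if its fiberwise translate by $-\alpha$ is exact. Two $\alpha$-exact Lagrangians have a spectral distance $\gamma(K,K')$. It is computed in $T^*L$, with no reference to $M$; see \S\ref{sec:local}.

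\begin{theorem}\label{thm:gamma}
There is $c>0$ such that, for every closed one-form $\alpha$ and all $\alpha$-exact Lagrangians $K,K'$ in the interior of $V$:
\[
\delta(K,K')\ge\min\{\gamma(K,K'),c\}.
\]
\end{theorem}

Let $L_t=\phi_H^t(L_0)$ be a Hamiltonian path of Lagrangians, and let $k_t=H_t|_{L_t}$. The \emph{length} of the path is $\int\osc k_t\,dt$; see \cite{AS}. The path is \emph{quasi-autonomous} on an interval $I$ if there are points $x_\pm\in\bigcap_{t\in I}L_t$ such that $k_t$ attains its maximum at $x_+$ and its minimum at $x_-$ for every $t\in I$. It is \emph{minimizing} on $[a,b]$ if its length over $[a,b]$ equals $\delta(L_a,L_b)$. A property holds \emph{locally} if every time has an interval neighborhood on which it holds.

\begin{cor}\label{cor:geodesics}
The length of a Hamiltonian path of Lagrangians equals its length for the metric $\delta$. The path is locally minimizing if and only if it is locally quasi-autonomous.
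\end{cor}

\begin{proof}
Fix $t_0$ and apply Theorem \ref{thm:flat} to $L=L_{t_0}$. For $t$ near $t_0$, the Lagrangian $L_t$ is the graph of $df_t$ for a smooth family of functions $f_t$. By the Hamilton--Jacobi equation, $\partial_tf_t=\pm k_t\circ df_t$ up to a function of $t$, with a fixed sign. The theorem therefore identifies a short piece of the path, isometrically, with a smooth path of speed $\osc k_t$ in the normed space $(C^\infty(L)/\R,\osc)$. This proves the first claim.

Such a piece is minimizing exactly when $\osc\int\partial_tf_t\,dt=\int\osc\partial_tf_t\,dt$. This holds exactly when the functions $\partial_tf_t$ have a common maximum point and a common minimum point. At such a point $q$ we have $\partial_t(df_t)(q)=0$, so $df_t(q)$ is one point lying on every $L_t$. Hence the condition is equivalent to quasi-autonomy.
\end{proof}

The Hamiltonian orbit of a Lagrangian is not always $C^1$-closed; irrational product tori give counterexamples, as explained in \cite{ACLS}. Part (ii) of Theorem \ref{thm:flat} shows that this cannot be witnessed by a Hofer--Cauchy sequence.

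\begin{cor}
If a $\delta$-Cauchy sequence $L_j$ converges to a Lagrangian $L$ in the $C^1$ topology, then $\delta(L_j,L)\to0$. In particular, $L$ is Hamiltonian isotopic to $L_j$ for large $j$.
\end{cor}

\begin{proof}
For large $j$, the Lagrangian $L_j$ is the graph of a closed form $\alpha_j$, and $\alpha_j\to0$. By part (ii), the classes $[\alpha_j]$ are eventually constant, and hence eventually zero. Now apply part (i).
\end{proof}

\subsection{Proof overview}

Choose an almost complex structure $J$ on $M$. There is $E>0$ such that $J$-holomorphic curves of area at most $E$ with boundary in $V$ stay in $U$. Modulo terms of area at least $E$, Floer theory in $M$ then agrees with Floer theory in $T^*L$.

Suppose that $\phi=\phi_H^1$ takes $K$ to $K'$, with $\|H\|$ small. The method of Chekanov and Oh \cite{Ch1,Oh2}, with a point constraint as in \cite{BC}, produces a strip of area at most $\|H\|$ through any given point of $K$. However, the almost complex structure along the $K'$ boundary of this strip is $\phi_*J$. We have no control over $\phi_*J$, so the strip may leave $U$. Moreover, we cannot simply deform $\phi_*J$ to $J$, because disks on $K'$ of very small area can bubble off on the way. In the language of \cite{FOOO}, one expects the two structures to differ by a bounding cochain.

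We avoid this deformation. We do use it modulo terms of area $\epsilon$, where $\epsilon$ depends on $\phi$ and is so small that no bubbling occurs. This gives an approximate cycle in the Floer complex of $(K',\phi_*J)$ with a push-off of $(K',J)$. The key observation is that the same complex is $\|H\|$-close to the local complex of $K$ and $K'$, whose homology has the largest possible rank. It follows that the approximate cycle extends to a cycle modulo terms of area $E/3$, a precision which does not depend on $\phi$. Multiplication by the extension is invertible up to an arbitrarily small loss, and takes the place of the missing continuation map.

Products with cycles are used in place of continuation maps by Kislev and Shelukhin \cite{KS}, and are combined with point constraints below the bubbling threshold by Alizadeh, Atallah and Cant \cite{AAC}. The stability lemma in Appendix \ref{app} is a version of the stability of torsion exponents and boundary depth from \cite{FOOO2,Us}. No virtual techniques are needed.

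\section{Floer theory below the bubbling threshold}

\subsection{Conventions}

Hamiltonian vector fields are defined by $\omega(X_H,-)=dH$. We work over the Novikov ring:
\[
\Lambda_0=\Big\{\sum a_iT^{\lambda_i}: a_i\in\F_2,\ \lambda_i\ge0,\ \lambda_i\to\infty\Big\},
\]
and $\val$ denotes the smallest exponent with a non-zero coefficient.

A \emph{complex of precision $E$} is a finitely generated free $\Lambda_0$-module $C$ with an endomorphism $d$ satisfying $d^2\equiv0$ mod $T^E$. Cycles, chain maps and chain homotopies (written $\simeq$) are understood modulo a specified power of $T$. A functional $\lambda:C\to\Lambda_0$ is \emph{closed} if $\lambda d\equiv0$.

Since $\Lambda_0$ is a valuation ring, $d$ has a Smith normal form. Its non-zero entries are powers $T^{b_i}$, and we call the numbers $b_i$ the \emph{bars} of $C$. For $0\le b<E/2$, set:
\[
N_C(b)=\operatorname{rank}C-2\,\#\{i:b_i\le b\}.
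\]
This is non-increasing in $b$, and depends only on $d$ modulo $T^a$ for any $a>b$. Two complexes are \emph{$s$-close at precision $E$} if there are chain maps in both directions whose compositions are homotopic to $T^s\cdot\mathrm{id}$, all modulo $T^E$. By Lemma \ref{lem:stable}, such complexes satisfy:
\begin{equation}\label{eq:stable}
N_C(b+s)\le N_{C'}(b)\qquad\text{whenever }b\ge0\text{ and }b+s<E/2.
\end{equation}

\subsection{Branes and operations}

\subsubsection{Branes}
Fix a compatible almost complex structure $J$ which agrees with a tame one outside a compact set, and fix a Hamiltonian isotopy $\phi_\rho$, $\rho\in[0,1]$. Let $J^\rho=(\phi_\rho)_*J$.

A \emph{brane} is a pair $(K,\rho)$ consisting of a Lagrangian and a number $\rho\in[0,1]$. It is \emph{$E$-good} if there is no non-constant $J^\rho$-holomorphic sphere, or disk with boundary on $K$, of area at most $E$. The condition on spheres does not depend on $\rho$. By Gromov compactness, $E$-goodness survives $C^\infty$-small perturbations, and any compact family of branes is $\epsilon$-good for some $\epsilon>0$. Two branes are \emph{transverse} if their Lagrangians are.

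An \emph{$E$-good path} is a smooth family $(\phi_G^\tau(K),\rho(\tau))$, $\tau\in[0,1]$, of $E$-good branes, together with the Hamiltonian $G$. Its \emph{cost} is $\|G\|$.

\subsubsection{Operations}
The following statement collects the usual Floer operations in the form we need.

\begin{prop}\label{prop:ops}
Transverse $E$-good branes $A,B$ determine a complex $\CF(A,B)$ of precision $E$, generated by the intersection points. The entries of its differential have positive valuation. The following hold modulo $T^E$, for $E$-good branes and paths, whenever the complexes involved are defined.
\begin{enumerate}
\item A path from $B$ to $B'$ of cost $s$ induces a chain map $\Phi:\CF(A,B)\to\CF(A,B')$ and a chain map $\bar\Phi$ in the opposite direction, with $\bar\Phi\Phi\simeq T^s$ and $\Phi\bar\Phi\simeq T^s$. The same is true in the first variable.
\item There is a product $\mu:\CF(A,B)\otimes\CF(B,B')\to\CF(A,B')$ satisfying the Leibniz rule.
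\item A path from $B$ to $B'$ determines a cycle $e\in\CF(B,B')$, and $\mu(-,e)\simeq\Phi$.
\item A generic point of the Lagrangian of $A$ determines chain maps $P$ on the complexes $\CF(A,-)$. If $a\in\CF(B,B')$ is a cycle modulo $T^{E'}$, with $E'\le E$, then $P\mu(-,a)\simeq\mu(P-,a)$ modulo $T^{E'}$.
\item A path from $A$ to $B$ of cost $s$ determines, in addition to the cycle $e$, a closed functional $\kappa$ on $\CF(A,B)$, and $\kappa(Pe)\equiv T^s$.
\end{enumerate}
The operations $d,\mu,P$ at precision $E$ may also be used at any smaller precision.
\end{prop}

\begin{proof}
The transversality and gluing theory is the standard one; see \cite{MS,Se}, and \cite{Oh2} for moving boundary conditions. We describe the equations, and verify the area bounds which exclude bubbling.

\emph{The equations.} The domain $S$ is a disk with boundary punctures and strip-like ends. Its boundary is labelled by good branes $(K_z,\rho(z))$, which are locally constant except on arcs where they follow a given path. Extend $\rho$ to a function $S\to[0,1]$ which is translation invariant on the ends; the extensions form a convex set. We consider finite area maps $u:S\to M$ which are holomorphic for $J^{\rho(z)}$ and satisfy $u(z)\in K_z$ for $z\in\partial S$.

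A bubble at an interior point $z$ is a $J^{\rho(z)}$-sphere, and a bubble at a boundary point is such a sphere or a $J^{\rho(z)}$-disk on $K_z$. Goodness excludes both when the area is less than $E$, and tameness confines the solutions to a compact set. Hence solutions of area less than $E$ are compact up to breaking of strips. The same holds in compact families of such equations.

\emph{The weights.} Suppose that part of $\partial S$ follows a path generated by $G$, with parameter $\tau(z)$. By Stokes' theorem, the quantity:
\[
W(u)=\int_Su^*\omega+\int_{\partial S}G_{\tau(z)}(u(z))\,d\tau
\]
is unchanged under homotopies of the pair $(u,\tau)$ which respect the boundary conditions and asymptotics. Define the weight $w(u)$ by adding to $W(u)$ the constant $-\int_0^1\min G_\tau\,d\tau$ for each forward traversal of the path, and $\int_0^1\max G_\tau\,d\tau$ for each backward traversal. If the boundary does not move, the weight is the area. Weights are additive under gluing, and:
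\[
w(u)\ge\int_Su^*\omega\ge0.
\]
Each operation is the mod $2$ count of the rigid solutions with $w(u)<E$, weighted by $T^{w(u)}$.

We achieve transversality for strips by a small perturbation of the almost complex structure, depending on the transverse coordinate and vanishing on the boundary. This perturbation is fixed for each pair of branes. On the other domains we also allow a small inhomogeneous term with compact support in the interior. Weights are homotopy invariants, so by Gromov compactness sufficiently small perturbations create neither bubbles nor solutions of negative weight.

\emph{The counts.} The differential counts non-constant strips modulo translation, $\Phi$ and $\bar\Phi$ count strips with one moving side, and $\mu$ counts triangles. The elements $e$ and $\kappa$ count once-punctured disks whose boundary follows the path; the puncture is an output for $e$ and an input for $\kappa$. Finally, $P$ counts strips which send a fixed point on the $A$ side to the chosen point. The boundaries of the one-dimensional moduli spaces give $d^2\equiv0$, the Leibniz rule, and the cycle and chain map identities.

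Gluing the disk defining $e$ into the triangle gives a strip with one moving side. This proves (iii). Moving the marked point along the $A$ side of the triangle proves (iv).

For (i) and (v), gluing gives a boundary which runs along the path and back. Deform this by running only along $[0,\sigma]$ and back, where $\sigma$ decreases from $1$ to $0$. Throughout the deformation use the weight $W(u)+s$. It equals the glued weight at $\sigma=1$, and it bounds the area, since:
\[
W(u)\ge\int_Su^*\omega-\int_0^\sigma\osc G_\tau\,d\tau.
\]
In case (i) we end at the translation invariant equation, whose rigid solutions are the constant strips. In case (v) we end at holomorphic disks on the brane $A$ with one point constraint. By goodness, the only solution is the constant disk, which is regular. In both cases the weight is $s$.
\end{proof}

\subsection{Lagrangians in a Weinstein neighborhood}\label{sec:local}

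\subsubsection{The spectral distance}
Let $n=\dim L$ and $m=\dim H_*(L;\F_2)$. Let $K,K'\subset T^*L$ be transverse $\alpha$-exact Lagrangians. Translation by $-\alpha$ reduces their Floer theory to the exact case, and we use the following known facts.

\begin{enumerate}
\item The Floer complex $(C_0,\partial)$ over $\F_2$ is $\mathbb{Z}$-graded. It has an action function $\mathcal A$ such that a strip from $q$ to $q'$ has area $\mathcal A(q)-\mathcal A(q')$. After a shift in degree its homology is $H_*(L;\F_2)$, and the point operator induces an isomorphism from degree $n$ to degree $0$.
\item Let $\ell_n$ and $\ell_0$ be the smallest action levels at which the generators of degrees $n$ and $0$ are represented, and let $\gamma(K,K')=\ell_n-\ell_0$. Moving either Lagrangian by $\phi_G^1$ changes $\gamma$ by at most $\|G\|$, so $\gamma$ extends to non-transverse pairs. Moreover, $\gamma(L_\alpha,L_{\alpha+df})=\osc f$.
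\end{enumerate}

For Lagrangians Hamiltonian isotopic to the zero section these facts are due to Floer and Oh \cite{Fl,Oh1}; see also \cite{MVZ}. This case suffices for Theorem \ref{thm:flat}. They extend to all exact Lagrangians because each of these is isomorphic, up to shift, to the zero section in the graded Fukaya category over $\F_2$; see \cite{Ab,Kr,Sh}.

Let $\CF_{\mathrm{loc}}(K,K')$ be the complex over $\Lambda_0$ obtained by weighting each strip by $T^{\mathrm{area}}$, and weight $P$ in the same way. It has infinite precision. By Barannikov's normal form \cite{Ba}, its bars are differences of action values. By (i):
\begin{equation}\label{eq:Nloc}
N_{\CF_{\mathrm{loc}}(K,K')}(b)=m+2\,\#\{\text{bars greater than }b\}.
\end{equation}

\begin{lemma}\label{lem:val}
If $x\in\CF_{\mathrm{loc}}(K,K')$ and $\lambda:\CF_{\mathrm{loc}}(K,K')\to\Lambda_0$ satisfy $dx=0$ and $\lambda d=0$, then $\val\lambda(Px)\ge\gamma(K,K')$.
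\end{lemma}

\begin{proof}
Let $\Lambda$ be the field of fractions of $\Lambda_0$. The map $q\mapsto T^{\mathcal A(q)}q$ identifies $\CF_{\mathrm{loc}}\otimes\Lambda$ with $C_0\otimes\Lambda$, and identifies $d,P$ with their unweighted versions. The element $x$ becomes a sum $\sum T^ax_a$, where $x_a\in C_0$ is a cycle of action at most $a$. The functional $\lambda$ becomes a sum $\sum T^b\lambda_b$, where $\lambda_b$ is a closed functional on $C_0$ which vanishes on generators of action less than $-b$.

Suppose that $\lambda_b(Px_a)\ne0$. Then the degree $n$ part of $x_a$ represents the generator, so $a\ge\ell_n$. Also, $\lambda_b$ is non-zero on every cycle representing the generator of degree $0$, so $-b\le\ell_0$. Hence $a+b\ge\gamma(K,K')$.
\end{proof}

\subsubsection{Locality}
Choose a closed codisk bundle $V'\subset U$ slightly larger than $V$. Fix $J$ on $M$. When working in $T^*L$, we use an extension of $J|_{V'}$ which is convex at infinity.

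\begin{lemma}\label{lem:local}
There is $E>0$, independent of $\alpha$, with the following property. For every $\alpha$-exact $K$ in the interior of $V$, the brane $(K,0)$ is $E$-good. For two transverse such Lagrangians, $\CF((K,0),(K',0))$ and its operator $P$ agree modulo $T^E$ with $\CF_{\mathrm{loc}}(K,K')$ and its operator $P$.
\end{lemma}

\begin{proof}
By the monotonicity lemma \cite{Si}, there is $E>0$ such that any connected holomorphic curve with boundary in $V$ which crosses the shell $V'\setminus V$ has area greater than $E$. This holds in both $M$ and $T^*L$, and uses only $J$ on the shell. Decrease $E$ so that it is smaller than the area of every non-constant $J$-sphere in $M$.

A disk on $K$ of area at most $E$ lies in $V'$, and is constant because $K$ is $\alpha$-exact. For strips, take $\rho=0$ and support the perturbation of $J$ in the interior of $V$. This suffices for transversality, since every strip passes through that region. The strips of area less than $E$ in $M$ and in $T^*L$ then lie in $V'$, and so they coincide.
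\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}}

Take $E$ from Lemma \ref{lem:local} and set $c=E/10$. Suppose that $\phi_H^1(K)=K'$ and $s=\|H\|<c$. We must show that $\gamma(K,K')\le s$. After an arbitrarily small Hamiltonian perturbation of $K'$ inside $V$, we may assume that $K$ and $K'$ are transverse.

\subsubsection{Choice of branes}
Define branes using the isotopy $\phi_\rho=\phi_H^\rho$, and let:
\[
A=(K,0),\qquad B=(K',1),\qquad B_0=(K',0).
\]
The branes $A$ and $B_0$ are $E$-good by Lemma \ref{lem:local}. Since $\phi_\rho$ takes $(K,J)$ to $(\phi_\rho(K),J^\rho)$, the family $(\phi_\rho(K),\rho)$ is an $E$-good path from $A$ to $B$ of cost $s$.

Choose $0<\epsilon\le E/10$ so small that:
\begin{equation}\label{eq:eps}
(K',\rho)\text{ is $\epsilon$-good for every }\rho,\qquad d\equiv0\bmod T^\epsilon\text{ on }\CF(A,B).
\end{equation}
Next, let $K''$ be the push-off of $K'$ by a small multiple of a Morse function on $K'$. To be precise, pull the function back to a Weinstein neighborhood of $K'$ in the interior of $V$, cut it off to obtain a Hamiltonian $G$, and let $K''=\phi_G^1(K')$. Set:
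\[
C=(K'',0),\qquad\eta=\|G\|.
\]
The brane $C$ is $E$-good. If the multiple is small enough, then:
\begin{enumerate}
\item $\eta<\epsilon/10$;
\item $K''$ is transverse to $K$ and $K'$, and $\#(K\cap K'')=\#(K\cap K')$;
\item $(\phi_G^\tau(K'),1-\tau)$ is an $\epsilon$-good path from $B$ to $C$, of cost $\eta$.
\end{enumerate}
The path in (iii) need not be $E$-good. Its endpoints are $E$-good, however, so $\CF(B,C)$ has precision $E$.

\subsubsection{A gap in the bars}

\begin{lemma}\label{lem:gap}
The complex $\CF(B,C)$ has no bars in $(\eta,E/3]$. Every bar of $\CF_{\mathrm{loc}}(K,K'')$ is at most $s+\eta$.
\end{lemma}

\begin{proof}
The action values of the pair $(K',K'')$ lie in an interval of length $\eta$, so its bars are at most $\eta$. By \eqref{eq:Nloc} and Lemma \ref{lem:local}, we have $N_{\CF(B_0,C)}(\eta)=m$.

The branes $(K',\rho)$ form an $\epsilon$-good path from $B_0$ to $B$ of cost zero. Hence $\CF(B,C)$ and $\CF(B_0,C)$ are $0$-close at precision $\epsilon$. Since $\eta<\epsilon/2$, the estimate \eqref{eq:stable} gives:
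\begin{equation}\label{eq:upper}
N_{\CF(B,C)}(\eta)\le m.
\end{equation}

On the other hand, $\CF(B,C)$ and $\CF(A,C)$ are $s$-close at precision $E$. Since $E/3+s<E/2$, equations \eqref{eq:stable} and \eqref{eq:Nloc} give:
\[
N_{\CF(B,C)}(E/3)\ge N_{\CF(A,C)}(E/3+s)\ge m.
\]
Together with \eqref{eq:upper}, this proves the first claim. Using \eqref{eq:stable} in the other direction gives:
\[
N_{\CF(A,C)}(s+\eta)\le N_{\CF(B,C)}(\eta)\le m,
\]
and the second claim follows from \eqref{eq:Nloc}.
\end{proof}

\subsubsection{Comparing the two almost complex structures}

\begin{lemma}\label{lem:compare}
There are maps $F:\CF(A,B)\to\CF(A,C)$ and $\bar F:\CF(A,C)\to\CF(A,B)$ with $\bar FF=T^\eta$ such that, modulo $T^{E/3-\eta}$, both are chain maps and $PF\simeq FP$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:ops}, at precision $\epsilon$, to the path from $B$ to $C$. We obtain continuation maps $\Phi,\bar\Phi$ and an element $a_0\in\CF(B,C)$ such that:
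\[
da_0\equiv0,\qquad\bar\Phi\,\mu(-,a_0)\simeq\bar\Phi\Phi\simeq T^\eta\qquad\bmod T^\epsilon.
\]
These are homotopies between endomorphisms of $\CF(A,B)$, whose differential vanishes modulo $T^\epsilon$ by \eqref{eq:eps}. Therefore $\bar\Phi\,\mu(-,a_0)\equiv T^\eta$ mod $T^\epsilon$.

By Lemmas \ref{lem:gap} and \ref{lem:lift}, there is $a\in\CF(B,C)$ with:
\[
da\equiv0\bmod T^{E/3},\qquad a\equiv a_0\bmod T^{\epsilon-\eta}.
\]
Let $F=\mu(-,a)$. The branes $A,B,C$ are $E$-good, so $F$ is a chain map and $PF\simeq FP$, modulo $T^{E/3}$. Moreover:
\[
\bar\Phi F=T^\eta(1+R),\qquad R\equiv0\bmod T^{\epsilon-2\eta}.
\]
As $\epsilon>2\eta$, the matrix $1+R$ is invertible over $\Lambda_0$. Set $\bar F=(1+R)^{-1}\bar\Phi$, so that $\bar FF=T^\eta$. The two modules have the same rank, and hence $F\bar F=T^\eta$ as well.

Finally, multiply the congruence $dF\equiv Fd$ on both sides by $\bar F$. This gives $T^\eta\bar Fd\equiv T^\eta d\bar F$ mod $T^{E/3}$, so $\bar F$ is a chain map modulo $T^{E/3-\eta}$.
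\end{proof}

\subsubsection{Conclusion of the argument}
Let $e$ and $\kappa$ be the cycle and the functional associated to the $E$-good path from $A$ to $B$. Set $x=Fe$ and $\lambda=\kappa\bar F$. By Lemma \ref{lem:compare} and Proposition \ref{prop:ops}(v), the following hold modulo $T^{E/3-\eta}$:
\[
dx\equiv0,\qquad\lambda d\equiv0,\qquad\lambda(Px)\equiv\kappa\bar FF(Pe)\equiv T^{s+\eta}.
\]
By Lemma \ref{lem:local}, we may read these congruences in $\CF_{\mathrm{loc}}(K,K'')$. All bars of this complex are at most $s+\eta$. Since $s<E/10$ and $\eta<E/100$, we have:
\[
s+\eta<E/5<(E/3-\eta)-(s+\eta).
\]
Lemma \ref{lem:lift}, at infinite precision, therefore gives $x'$ and $\lambda'$ with $dx'=0$ and $\lambda'd=0$, congruent to $x$ and $\lambda$ modulo $T^{E/5}$. In particular, $\val\lambda'(Px')=s+\eta$. By Lemma \ref{lem:val}:
\[
\gamma(K,K')\le\gamma(K,K'')+\eta\le s+2\eta.
\]
As $\eta$ can be taken arbitrarily small, this proves Theorem \ref{thm:gamma}.\qed

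\subsection{Proof of Theorem \ref{thm:flat}}

\subsubsection{Exact differences}
Suppose that $L_\alpha$ and $L_{\alpha+df}$ lie in the interior of $V$. Add a constant to $f$ so that it vanishes somewhere, pull it back to $T^*L$, and cut it off outside $V$. Up to sign, the resulting Hamiltonian moves $L_\alpha$ to $L_{\alpha+df}$, and its oscillation is $\osc f$. Combining this with Theorem \ref{thm:gamma} gives:
\begin{equation}\label{eq:flat}
\min\{\osc f,c\}\le\delta(L_\alpha,L_{\alpha+df})\le\osc f.
\end{equation}
If both forms have norm at most $r$, then $\osc f\le2r\operatorname{diam}L$. This proves part (i) for small $r$.

\subsubsection{Non-exact differences}
We use a commutator-type estimate in the spirit of \cite{Ch2}. Choose finitely many embedded loops whose classes span $H_1(L;\R)$. It suffices to find $r,c_0$ for each of these loops $\Gamma$, treating the forms $\alpha,\alpha'$ with different periods over $\Gamma$.

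Identify a tubular neighborhood $Z$ of $\Gamma$ with a flat orthogonal disk bundle over $\R/\mathbb{Z}$, with base coordinate $\theta$ and fiber coordinate $q$. The momentum $p_\theta$ is then well defined on $T^*Z$. For each $\xi\in H^1(L;\R)$, choose a representative $\alpha_\xi$ which depends linearly on $\xi$ and equals $\xi(\Gamma)\,d\theta$ on $Z$. Write $K_\xi$ for its graph. By the upper bound in \eqref{eq:flat}, there is a constant $D$ such that, for all small closed $\alpha$:
\begin{equation}\label{eq:reduce}
\delta(L_\alpha,K_{[\alpha]})\le D\|\alpha\|_{C^0}.
\end{equation}

We claim that there is $c_1>0$ such that $\delta(K_\xi,K_{\xi'})\ge c_1$ for all small $\xi,\xi'$ with $\xi(\Gamma)\ne\xi'(\Gamma)$.

If $n=1$, the two graphs are disjoint. Chekanov's theorem \cite{Ch1} bounds the displacement energy of a Lagrangian from below by the least area of a non-constant holomorphic disk or sphere. By Lemma \ref{lem:local}, we can take $c_1=E$.

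If $n\ge2$, fix a non-constant function $f$, supported in $Z$ and depending only on $|q|$, with $|df|<1/2$ and $\osc f\le c$. Choose a function $h$ on $\R$ equal to $1$ near $\xi(\Gamma)$ and to $0$ near $\xi'(\Gamma)$. Let $\psi$ be the time-one map of $\pm f\,h(p_\theta)$, cut off outside $V$. This Hamiltonian vanishes near $K_{\xi'}$, and it equals $\pm f$ near the graphs of $\alpha_\xi+t\,df$, $t\in[0,1]$. For the appropriate sign, $\psi$ therefore fixes $K_{\xi'}$ and takes $K_\xi$ to the graph of $\alpha_\xi+df$. By \eqref{eq:flat} and the invariance of $\delta$:
\[
\osc f=\delta(K_\xi,\psi(K_\xi))\le\delta(K_\xi,K_{\xi'})+\delta(\psi(K_{\xi'}),\psi(K_\xi))=2\delta(K_\xi,K_{\xi'}).
\]
This proves the claim with $c_1=\frac12\osc f$.

By \eqref{eq:reduce}, we conclude that $\delta(L_\alpha,L_{\alpha'})\ge c_1-2Dr$. This is at least $c_1/2$ when $r$ is small, which proves part (ii).\qed

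\appendix
\section{Complexes of finite precision}\label{app}

Let $(C,d)$ be a complex of precision $E$. We allow $E=\infty$, with the convention $T^\infty=0$.

\subsection{Normal form}

\begin{lemma}\label{lem:normal}
Let $b_1,\dots,b_k$ be the bars of $C$ which are less than $E/2$. There is a basis $x_1,y_1,\dots,x_k,y_k,z_1,\dots,z_l$ of $C$ such that $dx_i=T^{b_i}y_i$ and $dy_i\equiv dz_j\equiv0$ mod $T^{E/2}$.
\end{lemma}

\begin{proof}
The Smith normal form gives two bases $(x_j)$ and $(y_j)$ of $C$ with $dx_j=T^{b_j}y_j$, where $b_j\in[E/2,\infty]$ for $j>k$. For $i\le k$, the relation $d^2x_i\equiv0$ mod $T^E$ implies that $dy_i\equiv0$ mod $T^{E/2}$.

Write $y_i=\sum_j a_{ij}x_j$. Then $\val a_{ij}+b_j\ge E/2$, so $\val a_{ij}>0$ for $j\le k$. Modulo the maximal ideal, $y_1,\dots,y_k$ are thus independent vectors in the span of the $x_j$ with $j>k$. We complete $x_1,y_1,\dots,x_k,y_k$ to a basis by choosing the $z$'s from among these $x_j$.
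\end{proof}

\subsection{Stability and lifting}

\begin{lemma}\label{lem:stable}
If $C$ and $C'$ are $s$-close at a finite precision $E$, then $N_C(b+s)\le N_{C'}(b)$ whenever $b\ge0$ and $b+s<E/2$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ and $\mathcal H'$ be the homology groups of $C$ and $C'$ modulo $T^{E/2}$. By Lemma \ref{lem:normal}:
\[
\mathcal H\cong(\Lambda_0/T^{E/2})^l\oplus\bigoplus_{i\le k}(\Lambda_0/T^{b_i})^2.
\]
For $b<E/2$, the minimal number of generators of $T^b\mathcal H$ is therefore $N_C(b)$. Multiplication by $T^s$ on $\mathcal H$ factors through $\mathcal H'$, so $T^{b+s}\mathcal H$ is contained in a homomorphic image of $T^b\mathcal H'$. Over a valuation ring, a finitely generated submodule of a module with $\nu$ generators is itself generated by $\nu$ elements. The inequality follows.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $0\le b<a\le a'\le E/2$, and suppose that $C$ has no bars in $(b,a')$. If $dx\equiv0$ mod $T^a$, then there is $x'$ with $x'\equiv x$ mod $T^{a-b}$ and $dx'\equiv0$ mod $T^{a'}$. The same holds for closed functionals.
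\end{lemma}

\begin{proof}
Use the basis of Lemma \ref{lem:normal}. If $b_i\le b$, the coefficient of $x_i$ in $x$ has valuation at least $a-b$. Delete these terms to obtain $x'$. Every remaining basis vector has differential divisible by $T^{a'}$.

Similarly, if $\lambda d\equiv0$ mod $T^a$, then $\val\lambda(y_i)\ge a-b$ whenever $b_i\le b$. Replace these values by zero.
\end{proof}

\end{document}
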